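\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Lam}{\mathcal{L}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SAF}{SAF}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{Isogenies of interval exchange systems:\\ from minimal foliations to solvable covers}
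\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmieding and Simon introduced isogenies of Cantor systems and showed that, on Sturmian systems, they realize the action of $\PGL_2(\Q)$. We determine what this relation becomes in arbitrary genus. Two uniquely ergodic interval exchange systems are isogenous through interval exchange systems if and only if they have suspension surfaces whose horizontal periods span the same $\Q$-vector space, and which admit a common translation cover with solvable monodromy over both.

The main tool is a flattening theorem. Any finite tree of branched covers between surfaces which respects minimal foliations without saddle connections consists of translation covers, for suitable flat structures. No assumption is made on invariant measures or on recurrence.

We also deduce that eventual flow equivalence implies topological conjugacy for all interval exchange systems. Finally, we show that the rational invariants of Schmieding and Simon are not complete, and we give counterexamples to their conjectures on these invariants and on Veech groups.
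\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: rational equivalence beyond genus one}

The suspension of the Sturmian system with parameter $\alpha$ is a torus slit along a line of slope $\alpha$. Fokkink \cite{Fok} proved that this space remembers exactly the $\PGL_2(\Z)$-orbit of $\alpha$. Schmieding and Simon \cite{SS} found the dynamical relation which corresponds in the same way to $\PGL_2(\Q)$. It is called \emph{isogeny}, and is generated by flow equivalences, powers and infinitesimal 2-asymptotic (2-AI) factors.

Replacing the torus by a surface of any genus leads to interval exchange systems (IES), whose classification is left open in \cite{SS}. That paper attaches to each ergodic measure two \emph{rational invariants}: the $\Q$-span of the lengths, and the Sah--Arnoux--Fathi invariant. It shows that they are preserved by isogenies through IES under an assumption of total unique ergodicity, conjectures that they are always preserved, and asks when they are complete \cite[6.10, 6.11, 6.15]{SS}. We give the classification, in which a further invariant appears that comes from Galois theory.

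\subsection{From foliations to translation covers}

A \emph{Keane surface} is a translation surface with marked points and no vertical saddle connection. A \emph{morphism} between Keane surfaces is a branched cover which respects the marked points and the vertical foliations (Definition~\ref{def:morphism}). It is a topological notion, and an isogeny through IES amounts to a zigzag of such maps.

Consider already two morphisms $M\leftarrow N\to M'$. They induce two flat structures on $N$ with the same vertical leaves. The heights in these structures are unrelated. So, a priori, are the transverse measures, since $N$ can fail to be uniquely ergodic even when its quotients are. Our first result (Theorem~\ref{thm:flat}) says that both discrepancies can always be removed.

\begin{Theorem}[flattening]
In any finite tree of morphisms between Keane surfaces, one can change the translation structures, keeping the vertical foliations, so that all morphisms become translation covers after isotopies along the leaves.
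\end{Theorem}

Commensurability has been studied when a common geometric structure is given in advance: for translation surfaces by M\"oller \cite{Mol}, for quadratic differentials by Masai \cite{Masai}, and for pseudo-Anosov maps by Calegari, Sun and Wang \cite{CSW}. The theorem constructs such a structure from the foliation alone.

The proof renormalizes the whole tree until its combinatorics repeat, and applies the Perron--Frobenius theorem to the repetition. This idea is close to \cite{Vee82, BC, Dur}. The difficulty is to make the combinatorics repeat for every foliation, with no Diophantine condition.

\subsection{Isogenies of interval exchange systems}

For a Keane surface $(M,\Sigma)$, let $V(M,\Sigma)\subset\R$ be the $\Q$-span of the real parts of its relative periods. We call it a \emph{model} of an IES when its slit vertical foliation is the suspension of that system. The classification is Theorem~\ref{thm:isogeny}.

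\begin{Theorem}[isogenies of IES]
For uniquely ergodic IES $X$ and $X'$, the following are equivalent:
\begin{itemize}
\item They are isogenous through IES.
\item They have models with $V(M,\Sigma)=V(M',\Sigma')$, such that some translation surface covers both $M$ and $M'$ with solvable monodromy.
\end{itemize}
The first condition implies the second without unique ergodicity.
\end{Theorem}

Isogeny is therefore a form of solvability by radicals. Subsection~\ref{subsec:applications} draws these consequences.
\begin{itemize}
\item An irrational direction on a square-tiled surface is isogenous through IES to a Sturmian system if and only if the monodromy group is solvable. Infinitely many classes share the rational invariants of any given Sturmian system.
\item For generic interval exchanges of genus at least two without removable singularities, isogeny through IES is just flow equivalence. Nothing takes the place of $\PGL_2(\Q)$.
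\item Isogenies through IES preserve the rational invariants of all uniquely ergodic IES. Without unique ergodicity, Conjecture 6.10 of \cite{SS} is false. Conjecture 6.18, on Veech groups, is false as well.
\end{itemize}
As in the last row of \cite[Table 1]{SS}, the classification concerns isogenies which stay in the class considered. We do not classify those passing through arbitrary Cantor systems (Question~\ref{q:wild}).

\subsection{Eventual flow equivalence}

Two systems $(X,T)$ and $(X',T')$ are \emph{eventually flow equivalent} when $T^n$ and $T'^n$ are flow equivalent for all large $n$. Schmieding and Simon prove that this forces conjugacy for Sturmian and Denjoy systems, and ask for which other classes it does \cite[Question 7.4]{SS}. Theorem~\ref{thm:eventual} answers this for interval exchanges, whatever their genus and their number of ergodic measures.

\begin{Theorem}[eventual flow equivalence of IES]
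Two IES are eventually flow equivalent if and only if they are topologically conjugate.
\end{Theorem}

\begin{table}[h]
\centering
\begin{tabular}{||c||c|c||}
\hline
Equivalence & Sturmian \cite{Fok,SS} & IES \\ \hline\hline
Flow & $\PGL_2(\Z)\cdot\alpha$ & marked foliated surface (Prop.~\ref{prop:geometric})\\ \hline
Isogeny & $\PGL_2(\Q)\cdot\alpha$ & $V$ and solvable covers (Theorem~\ref{thm:isogeny})\\ \hline
Eventual flow & conjugacy & conjugacy (Theorem~\ref{thm:eventual})\\ \hline
\end{tabular}
\medskip
\caption{Genus one and arbitrary genus. The entry on isogeny of IES concerns uniquely ergodic systems and isogenies through IES.}
\end{table}

\section{Background}

We refer to \cite{Yoc} for the standard facts on interval exchanges and translation surfaces.

\subsection{Keane surfaces and their laminations}

A \emph{Keane surface} $(M,\Sigma)$ is a compact connected translation surface $(M,\omega)$, with a finite non-empty set $\Sigma$ of marked points containing the zeros of $\omega$, such that no vertical segment joins two points of $\Sigma$, distinct or not. Leaves are always vertical and oriented upwards. They are \emph{separatrices} if they end at $\Sigma$, and \emph{regular} otherwise. No leaf is closed, and every infinite half-leaf is dense. Transverse measures are taken without atoms. Up to scaling, finitely many of them are ergodic.

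Slitting $M$ along its separatrices gives a compact space $\Lam(M,\Sigma)$ with a minimal flow. A horizontal segment $I$ with ends on separatrices lifts to a Cantor cross-section $\hat I$, in which each interior point lying on a separatrix is doubled into a \emph{gap pair}. By the zippered rectangle construction, these spaces are the suspensions of the codings of interval exchanges satisfying Keane's condition.

\begin{Definition}[morphisms]\label{def:morphism}
A \emph{morphism} $p\colon(M',\Sigma')\to(M,\Sigma)$ of Keane surfaces is an orientation preserving branched cover, unbranched over $M\setminus\Sigma$, which maps oriented leaves to oriented leaves and satisfies $p^{-1}(\Sigma)\subset\Sigma'$. It is \emph{forgetful} if it has degree one, and \emph{\'etale} if $p^{-1}(\Sigma)=\Sigma'$. It is \emph{cyclic} if it is \'etale and Galois with cyclic group.
\end{Definition}

Every morphism is a forgetful one followed by an \'etale one. A \emph{translation cover} is a holomorphic map with $p^*\omega=\omega'$. The mirror image of a Keane surface has the same lamination, and we replace surfaces by their mirror images when this is needed to make maps preserve orientation.

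\subsection{Interval exchange systems and isogenies}

An \emph{interval exchange system} (IES) is a Cantor system $(X,T)$ whose suspension is flow equivalent to some $\Lam(M,\Sigma)$. We call $(M,\Sigma)$ a \emph{model} of $X$. Up to conjugacy, these are the codings of minimal interval exchanges, with or without Keane's condition. Indeed, a cross-section is a finite union of sets $\hat I$. Conversely, one obtains a model by cutting a suspension surface along its vertical saddle connections and collapsing each boundary circle to a point.

The group of coinvariants of $X$ is $H^1(M\setminus\Sigma;\Z)\cong H_1(M,\Sigma;\Z)$, see \cite{Put} or \cite[Theorem 3.4]{SS}. We write $u_X$ for the class of the constant function $1$. The measure $\re\omega$ is proportional to a state $\tau$, and $\im(\tau)\otimes\Q$ is proportional to
\[
V(M,\Sigma)=\Big\{\re\int_\gamma\omega : \gamma\in H_1(M,\Sigma;\Q)\Big\}.
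\]

A factor map is \emph{2-asymptotic} (2-A) when it has countably many non-trivial fibres, each a pair of points asymptotic in both time directions. We only need the following two properties of those which are \emph{infinitesimal} (2-AI). They are \cite[Propositions 5.8 and 5.9]{SS}, and rest on \cite{GPS}. Let $\pi\colon X'\to X$ be a 2-A factor map between IES.
\begin{enumerate}
\item[(I1)] If $\pi$ is infinitesimal, then $\im(\tau)\otimes\Q=\im(\pi_*\tau)\otimes\Q$ for every state $\tau$ of $X'$.
\item[(I2)] If $X'$ is uniquely ergodic and this equality holds, then $\pi$ is infinitesimal.
\end{enumerate}

\begin{Definition}[isogeny through IES]
Two IES are \emph{isogenous through IES} when they are joined by a finite chain of IES in which consecutive terms are flow equivalent, or one is a 2-AI factor of the other, or one is a minimal component of a power of the other.
\end{Definition}

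A minimal component of $T^m$ is a power of a return system of $T$, so such a chain is an isogeny in the sense of \cite[Definition 6.2]{SS}.

\subsection{Periods of translation structures}

Let $H(M)=H_1(M\setminus\Sigma;\R)$, which we identify with $H^1(M,\Sigma;\R)$ by duality. It carries the intersection form $\langle\cdot,\cdot\rangle$, with its sign chosen so that $\langle\re\omega,\operatorname{Im}\omega\rangle$ is the area. The kernel of this form is spanned by the small loops $\delta_s$ around the points $s\in\Sigma$.

A transverse measure is determined by its class. These classes form a closed convex cone $\Cone(M)\subset H(M)$, on which $\langle\cdot,\operatorname{Im}\omega\rangle$ vanishes only at $0$. The next lemma is a special case of a theorem of Minsky and Weiss \cite[Theorem 1.2]{MW}. We include a proof to cover genus one and regular marked points.

\begin{Lemma}[prescribing the periods]\label{lem:periods}
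Let $x\in\Cone(M)\setminus0$, and let $y\in H(M)$ be such that $\langle\cdot,y\rangle>0$ on $\Cone(M)\setminus0$. There is a translation structure on $(M,\Sigma)$ with the same oriented vertical foliation and with class $x+iy$. Two such structures differ by an isotopy along the leaves which fixes $\Sigma$.
\end{Lemma}

\begin{proof}
Fix $z$ on a regular leaf, and represent $y$ by a closed form $\beta$ vanishing near $\Sigma\cup\{z\}$. This form has positive mean for every invariant measure of the flow on $\Lam(M,\Sigma)$. By compactness, there is $t$ such that $\beta$ has positive integral on every vertical segment longer than $t$.

Let $I$ be a horizontal segment around $z$ with ends on distinct regular leaves. Take it so small that $\beta$ vanishes on it, and that the vertical rays from $\Sigma\cup\partial I$ are longer than $t$ when they first reach its interior. These rays cut $M\setminus I$ into rectangles. Give each ray, oriented upwards, the length $\int\beta>0$, and measure widths with $x$. By Stokes' formula the two vertical sides of a rectangle get the same length. The resulting Euclidean rectangles glue to the required structure.

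Given two such structures, their local height functions $y_0,y_1$ differ by a global continuous function which vanishes on $\Sigma$. For $s\in[0,1]$, slide each point along its leaf until its $y_1$-height equals the original value of $(1-s)y_1+sy_0$. This function increases along the leaves, so we obtain an isotopy fixing $\Sigma$. At time $1$ it pulls $y_1$ back to $y_0$.
\end{proof}

\section{Flow equivalences, 2-A factors and powers}

We first express each step of an isogeny as a morphism. For flow equivalences, compare \cite[Theorem 4.9]{SS}.

\begin{Proposition}[2-A factors are forgetful]\label{prop:geometric}
Let $X',X$ be IES with models $(M',\Sigma')$ and $(M,\Sigma)$. Given a 2-A factor map $\pi\colon X'\to X$, there is, up to mirror image, a forgetful morphism $\psi\colon(M',\Sigma')\to(M,\Sigma)$ which acts on invariant measures as $\pi$ does. Moreover, $X'$ and $X$ are flow equivalent if and only if there is a forgetful morphism with $\psi(\Sigma')=\Sigma$.
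\end{Proposition}

\begin{proof}
A flow equivalence gives a conjugacy between return systems \cite{PS}, so it is enough to study $\pi$. After passing to return systems and sliding cross-sections along the flow, we may assume that $X=\hat J$ for a horizontal segment $J$, and that $X'$ is a finite union of sets $\hat I$. Let $c\colon\hat J\to J$ be the collapsing map.

Two points of $\hat J$ whose forward orbits stay close enough have the same image under $c$. Otherwise the interval between them would flow forever without meeting $\Sigma$. The same holds for backward orbits. The gap pairs of $X'$ lie on finitely many half-orbits of pairs, along which their diameters tend to $0$. Hence $c\circ\pi$ identifies the two points of all but finitely many gap pairs. On some subinterval $I$, it therefore descends to a continuous map $h\colon I\to J$.

All but countably many points have at most one preimage under $h$. By the intermediate value theorem, $h$ is strictly monotone. If $h(a)$ is doubled then so is $a$, by continuity of $\pi$, and the converse holds when $\pi$ is a conjugacy.

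Shrink $I$ so that $h(I)$ has its ends on separatrices. The clopen sets $\hat I$ and $\pi^{-1}(\widehat{h(I)})$ differ by a countable set, so they are equal. Thus $h$ conjugates the first return maps to $I$ and $h(I)$. The same is then true on subintervals, and we shrink $I$ again so that its ends lie on distinct regular leaves.

Each surface is now a union of rectangles, glued as prescribed by its return map. A separatrix of $M'$ which corresponds to no separatrix of $M$ creates no discontinuity, so it ends at a regular marked point. After erasing these points the two gluings agree, and $h$ extends to $\psi$. No point is erased when $\pi$ is a conjugacy. Finally, a morphism with $\psi(\Sigma')=\Sigma$ clearly induces a flow equivalence.
\end{proof}

\begin{Lemma}[powers are cyclic covers]\label{lem:powers}
Let $(X,T)$ have model $(M,\Sigma)$. The minimal components of $T^m$ are modelled on the components of the $\Z/m$-cover of $(M,\Sigma)$ defined by $u_X \bmod m$. Conversely, systems modelled on the source and the target of a cyclic morphism are isogenous through IES.
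\end{Lemma}

\begin{proof}
The suspension of $T^m$ is the cover of the suspension of $T$ defined by $u_X\bmod m$. It is the lamination of the corresponding cover of $M\setminus\Sigma$. Each component of that cover is a Keane surface once its punctures are filled, so its lamination is minimal.

Conversely, every class in $H^1(M\setminus\Sigma;\Z/m)$ is the reduction of the class of a continuous function $r\colon X\to\N_{>0}$. The tower over $X$ of height $r$ is flow equivalent to $X$, and its $m$-th power is modelled on the given cover.
\end{proof}

\section{From foliated covers to translation covers}

\begin{Theorem}[flattening]\label{thm:flat}
Consider a finite tree whose vertices are Keane surfaces and whose edges are morphisms, pointing in arbitrary directions. Each vertex admits a new translation structure, with the same marked points and oriented vertical foliation, such that every morphism $p\colon(M',\Sigma')\to(M,\Sigma)$ of the tree becomes a translation cover after an isotopy along the leaves fixing $p^{-1}(\Sigma)$.
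\end{Theorem}

The graph must be a tree: a pseudo-Anosov map preserving the vertical foliation is a loop which cannot be flattened.

After subdividing the edges, we assume that each morphism is forgetful or \'etale. To a forgetful morphism we attach the restriction map $A\colon H(M')\to H(M)$. To an \'etale morphism we attach the pull-back $A\colon H(M)\to H(M')$. In both cases $A$ is integral, multiplies the intersection form by a positive constant, and sends non-zero transverse measures to non-zero transverse measures.

By Lemma~\ref{lem:periods}, it suffices to find at every vertex classes $x_M,y_M$ as in that lemma, which the maps $A$ carry to one another.

Throughout this section we fix a non-principal ultrafilter on $\N$. Boundedness, limits and equalities of sequences are understood along it. Vertical segments are taken on regular leaves.

\subsection{Sections and their homology bases}

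A \emph{section} of $(M,\Sigma)$ is a non-empty finite union $J$ of disjoint compact arcs in $M\setminus\Sigma$, transverse to the foliation. Draw the vertical rays from $\Sigma\cup\partial J$ until they reach the interior of $J$ or a marked point. They cut $M\setminus J$ into rectangles.

Let $\Gamma(J)\subset M\setminus\Sigma$ be the directed graph with one vertex for each arc and one edge for each rectangle. Since there are no closed leaves or vertical saddle connections, its faces are discs containing at most one marked point. Hence its cycles map onto $H_1(M\setminus\Sigma;\Z)$.

Let $C(J)\subset H(M)$ be the image of the cone of non-negative real cycles. A non-zero transverse measure gives positive weight to every edge, so
\begin{equation}\label{eq:interior}
\Cone(M)\setminus0\subset\operatorname{int}C(J).
\end{equation}

If the number of arcs is bounded, then so is the number of edges. There are then finitely many graphs $\Gamma(J)$ up to orientation preserving homeomorphisms fixing $\Sigma$ pointwise. Choosing a basis of $H_1(M\setminus\Sigma;\Z)$ for each type, we get a basis $B(J)$ for each $J$ with the following properties.
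\begin{itemize}
\item In this basis, the cone $C(J)$, the intersection form and the loops $\delta_s$ take finitely many values.
\item The basis vectors are cycles of bounded length in $\Gamma(J)$, and cycles of bounded length have bounded coordinates.
\end{itemize}

\begin{Lemma}[change of section]\label{lem:change}
Let $J_n,J_n'$ be disjoint sections with boundedly many arcs. Suppose that every sequence of vertical segments avoiding one of them meets the other boundedly many times. Then the matrices passing between $B(J_n)$ and $B(J_n')$ are bounded.
\end{Lemma}

\begin{proof}
Each edge of $\Gamma(J_n)$ follows a path of bounded length in $\Gamma(J_n\cup J_n')$. So $B(J_n)$ has bounded coordinates in $B(J_n\cup J_n')$. The matrix has determinant $\pm1$, so its inverse is bounded too. The same applies to $J_n'$.
\end{proof}

\subsection{Sections adapted to a scale}

Call a transverse measure \emph{full} when it charges every ergodic component. Two full measures are comparable up to a constant factor. The pull-back of a full measure by a morphism is full, because $\nu\le p^*p_*\nu$ for every $\nu$. By Lemma~\ref{lem:periods}, we may assume that $\re\omega$ is full at every vertex.

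\begin{Definition}[short segments]
Fix a section $K$ and a full measure. A sequence of vertical segments $\gamma_n$ is \emph{short} when the maximum of $|\gamma_n\cap\sigma|$, over all subarcs $\sigma\subset K$ of measure at most $1/n$, is bounded.
\end{Definition}

This does not depend on the full measure, by comparability. It does not depend on $K$ either. Indeed, the first hitting map from one section to another has bounded flow time, and is injective and measure preserving on each of its finitely many continuity intervals. Since a morphism $p$ is injective on each regular leaf, taking $K$ and $p^{-1}(K)$ as sections shows that
\begin{equation}\label{eq:short}
\gamma_n\text{ is short}\iff p(\gamma_n)\text{ is short}.
\end{equation}

The next lemma is the key step. A neighbourhood of the discontinuities would detect short segments, if leaves could not spiral for a long time inside flat cylinders. We add cuts across the cylinders responsible for this.

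\begin{Lemma}[adapted sections]\label{lem:adapted}
Let $I\subset M\setminus\Sigma$ be a compact horizontal segment. There are sections $J_n\subset I$, with boundedly many arcs and total length tending to $0$, such that a sequence $\gamma_n$ is short if and only if $|\gamma_n\cap J_n|$ is bounded.
\end{Lemma}

\begin{proof}
\emph{Thin cylinders.} A maximal flat cylinder of $M\setminus\Sigma$ which is not horizontal has a core holonomy $(d,h)$ with $h>0$, and $d\ne0$ as no leaf is closed. Its \emph{width} $w$ is the length of a horizontal segment crossing it, so its area is $wh$. Call a sequence $Z_n$ of such cylinders \emph{thin} if $w_n\ge1/n$ and $nd_n\to0$.

If two distinct maximal cylinders overlap, then a core curve of each one crosses the other. This gives
\[
|d|h'+|d'|h\ \ge\ |dh'-d'h|\ \ge\ \tfrac12(wh+w'h'),
\]
which is impossible for thin sequences. So two thin sequences are equal or disjoint. The number of disjoint maximal cylinders is bounded by the topology, so there are finitely many thin sequences.

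For a thin sequence we have $h_n\to\infty$, because $d_n\to0$ and only finitely many cylinders have bounded circumference. Hence $w_n\to0$, and $Z_n$ contains vertical segments whose lengths tend to infinity. By minimality it meets the middle third of $I$. Thus $I$ contains a segment $W_n$ which crosses $Z_n$ completely.

Let $D\subset I$ be the finite set consisting of $\partial I$ and of the points whose upward ray meets $\Sigma\cup\partial I$ before returning to the interior of $I$. Define $J_n$ as the union of the closed $1/n$-neighbourhood of $D$ in $I$ and of one segment $W_n$ for each thin sequence.

\emph{Short sequences meet $J_n$ boundedly often.} This is clear for the neighbourhood of $D$. The successive intersections of $\gamma_n$ with a segment $W_n$ split into maximal arithmetic progressions of step $\pm d_n$. Every progression except the last ends within $|d_n|$ of an end of $W_n$, so their number is bounded. A progression with $r$ terms puts at least $\min(r,1/|nd_n|)$ points in an interval of length $1/n$. As $nd_n\to0$, the number $r$ is bounded too.

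\emph{Sequences meeting $J_n$ boundedly often are short.} By cutting $\gamma_n$ into pieces, we may assume that it avoids $J_n$. Suppose that it meets a subinterval of $I$ of length $1/n$ in $m_n\to\infty$ points. Two of them, say $a$ and $a'$, are at distance $o(1/n)$. Let $\gamma$ be the part of $\gamma_n$ between them, and $h$ its length.

All returns of $\gamma$ to $I$ are at distance more than $1/n$ from $D$. So $\gamma$ is the axis of an immersed flat strip of half-width $1/n$ without marked points. This strip contains a closed geodesic of holonomy $(a-a',h)$ through each point of $I$ within $1/(2n)$ of $a$. These geodesics lie in one maximal cylinder $Z_n$, which contains $\gamma$, has width at least $1/n$, and has core holonomy $(a-a',h)/k$ for some integer $k\ge1$.

The sequence $Z_n$ is therefore thin. A vertical segment of length at least $h/k$ inside $Z_n$ meets every horizontal segment crossing $Z_n$. Hence $\gamma$ meets $J_n$, a contradiction.
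\end{proof}

Choose a small horizontal segment $I(M)$ at each vertex, so that for every morphism $p\colon M'\to M$ the set $p^{-1}(I(M))$ avoids $I(M')\cup\Sigma'$. Let $J_n(M)\subset I(M)$ be given by Lemma~\ref{lem:adapted}. Put $B_n(M)=B(J_n(M))$ and $C_n(M)=C(J_n(M))$.

\begin{Lemma}[bounded combinatorics]\label{lem:bounded}
In the bases $B_n$, the matrices of the maps $A$ are bounded. Moreover, the cones $C_n(M)$ converge projectively to $\Cone(M)$.
\end{Lemma}

\begin{proof}
Let $p\colon M'\to M$ be an edge. By \eqref{eq:short} and Lemma~\ref{lem:adapted}, the sections $J_n(M')$ and $p^{-1}(J_n(M))$ satisfy the hypothesis of Lemma~\ref{lem:change}. So we may use the basis $B(p^{-1}(J_n(M)))$ on $M'$.

If $p$ is \'etale, then $\Gamma(p^{-1}(J_n(M)))$ covers $\Gamma(J_n(M))$, and $A$ sends a cycle to its full preimage. If $p$ is forgetful, then each edge of the first graph follows one edge of the second, and $A$ is the induced map. In both cases $A$ sends cycles of bounded length to cycles of bounded length.

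The cone $C_n(M)$ is spanned by the simple directed cycles of $\Gamma(J_n(M))$. Such a cycle consists of boundedly many vertical segments, joined by subarcs of $I(M)$ whose lengths tend to $0$. Its length tends to infinity, since otherwise it would converge to a closed leaf or to a cycle of saddle connections. After normalizing by length, its class therefore accumulates only on classes of invariant measures. Together with \eqref{eq:interior} and the convexity of $\Cone(M)$, this proves the convergence.
\end{proof}

\subsection{Proof of the flattening theorem}

We use the Perron--Frobenius theorem for cones \cite{Van} in the following form. Let $C$ be a closed convex cone containing no line, and let $\Phi$ be a linear map sending $C\setminus0$ into $\operatorname{int}C$. Then $\Phi$ has a simple eigenvalue $\lambda>0$, strictly larger than the moduli of the others. It has an eigenvector in $\operatorname{int}C$, and a dual eigenvector which is positive on $C\setminus0$.

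\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Lemma~\ref{lem:bounded}, there is a set $S$ in the ultrafilter such that the following data, written in the bases $B_n$, do not depend on $n\in S$: the cones $C_n$, the intersection forms, the loops $\delta_s$ and the maps $A$.

Take $n\in S$ such that the cones $C_n$ are close to the cones $\Cone$. Then they contain no line, and each map $A$ vanishes nowhere on the cone $C_n\setminus 0$ of its source. By \eqref{eq:interior} and Lemma~\ref{lem:bounded}, there is $m\in S$ with $C_m\setminus0\subset\operatorname{int}C_n$ at every vertex.

Let $\Phi_M$ be the automorphism of $H(M)$ sending $B_n(M)$ to $B_m(M)$. It preserves the integral lattice and the intersection form, and fixes the kernel of that form pointwise. It maps $C_n(M)$ onto $C_m(M)$. The maps $\Phi_M$ are intertwined by the maps $A$.

Let $\lambda_M$ be the dominant eigenvalue of $\Phi_M$, and $v_M\in\operatorname{int}C_n(M)$ an eigenvector. Since $\det\Phi_M=\pm1$ and $\dim H(M)\ge2$, we have $\lambda_M>1$. The map $\Phi_M$ is the identity on the kernel of the form and is symplectic on the quotient, so $\lambda_M^{-1}$ is also a simple eigenvalue. Let $y_M$ be an eigenvector for it. Then $\langle\cdot,y_M\rangle$ is a dual eigenvector for $\lambda_M$, and we choose the sign of $y_M$ so that it is positive on $C_n(M)\setminus0$.

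Consider one of the maps $A\colon H(M_1)\to H(M_2)$, and abbreviate the indices to $1,2$. Take $\mu\in\Cone(M_1)\setminus0$. As $k\to\infty$, the vectors $\lambda_1^{-k}\Phi_1^k\mu$ converge to a positive multiple of $v_1$. Hence $\lambda_1^{-k}\Phi_2^kA\mu$ converges to a positive multiple of $Av_1\ne0$. But $A\mu\in\Cone(M_2)\setminus0$, so $\lambda_2^{-k}\Phi_2^kA\mu$ converges to a positive multiple of $v_2$. It follows that
\[
\lambda_1=\lambda_2\qquad\text{and}\qquad Av_1\in\R_{>0}\,v_2 .
\]
By simplicity of the eigenvalue $\lambda_2^{-1}$, the vector $Ay_1$ is a multiple of $y_2$. This multiple is positive, because $\langle Av_1,Ay_1\rangle$ is a positive multiple of $\langle v_1,y_1\rangle>0$.

Since the graph is a tree, we can rescale the $v_M$ and the $y_M$ so that $Av_1=v_2$ and $Ay_1=y_2$ on every edge. The classes $y_M$ are as required, by \eqref{eq:interior}.

The vectors $v_M$ lie in $C_n(M)$, but need not be transverse measures of the given foliation. To correct this, repeat the construction for a sequence of $n\in S$ along which the cones $C_n$ converge to the cones $\Cone$, and normalize $v_M$ at one vertex. The ratios $\|Av\|/\|v\|$ are uniformly bounded above and below on these cones. So a subsequence converges at every vertex to some $x_M\in\Cone(M)\setminus0$, and $Ax_1=x_2$ on every edge.

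Lemma~\ref{lem:periods} gives translation structures with classes $x_M+iy_M$. Its uniqueness statement, applied on $(M',p^{-1}(\Sigma))$ to $\omega_{M'}$ and $p^*\omega_M$, gives the isotopies.
\end{proof}

\section{Isogenies: rational periods and solvable covers}

\subsection{Common quotients}

The following lemma and its proof come from M\"oller's construction of the primitive quotient \cite[Theorem 2.6]{Mol}. Combined with Theorem~\ref{thm:flat}, it shows that any two morphisms with the same source have a common quotient, up to isotopy along the leaves.

\begin{Lemma}[common quotient]\label{lem:quotient}
Given translation covers $p\colon N\to M$ and $p'\colon N\to M'$, there are translation covers $\pi\colon M\to M_0$ and $\pi'\colon M'\to M_0$ with $\pi p=\pi'p'$.
\end{Lemma}

\begin{proof}
View $\omega_N$ as an invariant form on $\Jac(N)$, and let $B$ be the largest abelian subvariety on which it vanishes. It contains the identity components of the kernels of $p_*$ and $p'_*$. So $\omega_N$ descends to the quotient of $\Jac(N)$ by $B+\ker p_*+\ker p'_*$. The Abel--Jacobi map from $N$ to this quotient is not constant, and factors through both $M$ and $M'$. Take for $M_0$ the normalization of its image.
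\end{proof}

\subsection{Classification of interval exchange systems}

The \emph{monodromy group} of a branched cover is the group of its Galois closure.

\begin{Theorem}[isogenies of IES]\label{thm:isogeny}
For two IES $X$ and $X'$, consider the conditions:
\begin{enumerate}
\item They are isogenous through IES.
\item They have models with $V(M,\Sigma)=V(M',\Sigma')$, and some translation surface $N$ has translation covers onto $M$ and $M'$ whose monodromy groups are solvable.
\end{enumerate}
Then $(1)$ implies $(2)$. If $X$ and $X'$ are uniquely ergodic, then $(2)$ implies $(1)$.
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Proposition~\ref{prop:geometric} and Lemma~\ref{lem:powers}, the isogeny gives a path of Keane surfaces from a model of $X$ to a model of $X'$. Each edge is a cyclic morphism, or a forgetful morphism which comes from a flow equivalence or a 2-AI factor. Flatten this path by Theorem~\ref{thm:flat}.

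The space $V$ is constant along the path. For the cyclic edges, this holds because an \'etale morphism is onto on rational relative homology. For the 2-AI edges it is (I1). The forgetful edges are now isomorphisms of translation surfaces.

Let $N$ be a component of the iterated fibre product along the path. A component of the base change of a cyclic cover is a cyclic cover. So $N$ is a tower of cyclic covers over each end of the path, and both monodromy groups are solvable.

\medskip
$(2)\Rightarrow(1)$. Write $V$ for the common space, and let $\pi,\pi'$ be given by Lemma~\ref{lem:quotient}. We may replace $N$ by the normalization of its image in $M\times_{M_0}M'$, which preserves solvability. The branch values of $\pi$ lie in $\pi(\Sigma)$, and those of $\pi'$ lie in $\pi'(\Sigma')$. Hence $N\to M_0$ is unbranched outside $\Sigma_0=\pi(\Sigma)\cup\pi'(\Sigma')$.

\emph{Step 1: we may assume that $\pi(\Sigma)$ meets $\pi'(\Sigma')$.} Both sets contain the zeros of $M_0$. So if they are disjoint, then $M_0$ is a torus. Let $L,L'$ be the Galois closures of the function fields $\C(M),\C(M')$ over $\C(M_0)$. Their intersection is unramified over a torus, hence abelian.

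The extension $LL'/L$ is generated by the conjugates of $L\,\C(M')/L$, each of which has solvable Galois closure by hypothesis. So $\Gal(L'/L\cap L')\cong\Gal(LL'/L)$ is solvable. Thus $\pi'$ has solvable monodromy, and by symmetry so does $\pi$.

Now compose $\pi'$ with a translation of $M_0$ which makes the two sets meet. Any component of the new fibre product has solvable monodromy over $M$ and $M'$, and we take it as $N$.

\emph{Step 2: enlarging the marked sets.} The sets $\pi(\Sigma)$ and $\pi'(\Sigma')$ share a point, and the horizontal periods relative to each one span $V$. Hence those relative to $\Sigma_0$ also span $V$.

Let $F\subset M_0$ be the union of $\Sigma_0$ and of the vertical segments joining points of $\Sigma_0$. Since $(M,\Sigma)$ is a Keane surface, each component of $\pi^{-1}(F)$ is a tree containing at most one point of $\Sigma$. Collapsing these trees to points gives back the foliated surface $M$, with a larger marked set $\Sigma_+$. The pair $(M,\Sigma_+)$ is a Keane surface, and $V(M,\Sigma_+)=V$.

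The map $\Lam(M,\Sigma_+)\to\Lam(M,\Sigma)$ closes finitely many slit leaves. Over the cross-section $X$ it is a 2-A factor map $X_+\to X$. The system $X_+$ is uniquely ergodic, since it has the same transverse measures as $X$. So this factor is infinitesimal by (I2). We construct $(M',\Sigma'_+)$ and $X'_+\to X'$ in the same way.

\emph{Step 3: climbing the covers.} Choose a component of the preimage of $M_0\setminus F$ in $N$, and fill in its ends by points. We get a Keane surface $N_+$, with \'etale morphisms to $(M,\Sigma_+)$ and $(M',\Sigma'_+)$. Their monodromy groups are subquotients of those of $N\to M$ and $N\to M'$, so they are solvable.

The Galois closure of $N_+\to M$ is therefore a tower of cyclic morphisms over both $N_+$ and $(M,\Sigma_+)$. By Lemma~\ref{lem:powers}, $X_+$ is isogenous through IES to any system modelled on $N_+$. The same holds for $X'_+$, which completes the proof.
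\end{proof}

\subsection{Rational invariants, monodromy and Veech groups}\label{subsec:applications}

Up to a universal constant, the Sah--Arnoux--Fathi invariant of a first return map is
\[
\SAF(M)=\sum_j\re\int_{a_j}\omega\ \wedge\ \re\int_{b_j}\omega\ \in\ \R\wedge_\Q\R ,
\]
where $(a_j,b_j)$ is a symplectic basis of $H_1(M;\Z)$, see \cite{Arn}. It is multiplied by the degree under a translation cover, and changes sign under mirror image. Theorem~\ref{thm:isogeny} thus gives the following extension of \cite[Proposition 6.11]{SS}.

\begin{Corollary}[rational invariants]
If two IES are isogenous through IES, then they carry non-zero invariant measures whose spaces $V$ are equal and whose $\SAF$ invariants differ by a factor in $\Q^*$. In particular, for uniquely ergodic systems this holds for their unique measures, suitably scaled.
\end{Corollary}

\begin{Example}[the number of ergodic measures is not invariant]
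Veech \cite{Vee69} found a torus with two marked points on distinct leaves of an irrational foliation, whose double cover branched at these points is not uniquely ergodic. Both are Keane surfaces. By Lemma~\ref{lem:powers}, the corresponding interval exchanges with Keane's condition are isogenous. The rational invariants of \cite[Definition 6.9]{SS} are indexed by the ergodic measures, so \cite[Conjecture 6.10]{SS} fails as stated.
\end{Example}

\begin{Corollary}[generic rigidity]
Consider two uniquely ergodic interval exchanges with rationally independent lengths, whose models have genus at least two and no regular marked point. If their systems are isogenous through IES, then they are flow equivalent.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:isogeny} and Lemma~\ref{lem:quotient}. By unique ergodicity, the real periods have only been rescaled, so $\re\omega$ is injective on $H_1(M;\Q)$. It factors through $H_1(M_0;\Q)$, so $M_0$ has the same genus as $M$. By the Riemann--Hurwitz formula, $\pi$ is an isomorphism. So is $\pi'$, and the marked points on both sides are the zeros.
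\end{proof}

By \cite{Mas82,Vee82}, the conditions on the lengths hold almost everywhere.

Next, consider a square-tiled surface, that is a connected cover of a torus branched over one point, with a direction of irrational slope $\alpha$. Mark the preimages of that point. The resulting IES is uniquely ergodic \cite{Vee89}, and has the rational invariants of the Sturmian system with parameter $\alpha$.

\begin{Corollary}[solvability by radicals]
If two such systems are isogenous through IES, then their monodromy groups have the same set of non-abelian composition factors. Such a system is isogenous through IES to a Sturmian system if and only if its monodromy group is solvable. For every irrational $\alpha$, infinitely many classes have the same rational invariants as the Sturmian system with parameter $\alpha$.
\end{Corollary}

\begin{proof}
Let $M\to E$ and $M'\to E'$ be the two torus covers. In the proof of $(1)\Rightarrow(2)$, add them to the path before flattening, so that they remain translation covers. By Lemma~\ref{lem:quotient}, the covers $N\to E$ and $N\to E'$ have a common quotient $E_0$. It is a torus, so $E$ and $E'$ are abelian Galois covers of it.

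The monodromy group of $N\to E$ is an extension of that of $M\to E$ by a solvable group. The monodromy group of $N\to E_0$ has a normal subgroup with abelian quotient, which is a subdirect product of copies of the group of $N\to E$. Hence the groups of $M\to E$ and $N\to E_0$ have the same set of non-abelian composition factors. The same holds for $M'\to E'$, which proves the first statement.

The second follows by taking $M'=E'$, and conversely from Theorem~\ref{thm:isogeny} with $N=M$. For the third, each alternating group $A_n$ with $n\ge5$ is generated by two elements, so it is the monodromy group of a square-tiled surface.
\end{proof}

Conjecture 6.18 of \cite{SS} predicts that if two self-induced IES are isogenous, and the surface of one is a Veech surface, then so is the surface of the other. The non-lattice covers studied in \cite{GHS} give a counterexample.

\begin{Example}[the Veech property is not invariant]
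Let $M$ be the regular octagon surface and $s$ its zero. Apply a linear map so that an affine pseudo-Anosov map $\varphi$ contracts the vertical direction and expands the horizontal direction by $\lambda>1$. Only finitely many points have a finite orbit under the affine group \cite{GHS}. So we can choose a point $z$ with an infinite orbit, such that $\varphi^k(z)=z$ for some $k\ge1$.

Two periodic points never lie on the same vertical leaf, so $(M,\{s,z\})$ is a Keane surface. Let $t$ be the horizontal period of a path from $s$ to $z$. Then $(\lambda^k-1)t$ lies in the finite-dimensional $\lambda$-invariant space $V(M,\{s\})$, and hence so does $t$.

Let $M'$ be a double cover branched at $s$ and $z$. By (I2) and Lemma~\ref{lem:powers}, systems modelled on $(M,\{s\})$ and on $M'$ are isogenous. A power of $\varphi$ lifts to $M'$, so both can be chosen self-induced, with associated surfaces $M$ and $M'$.

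Since $M$ has no proper translation quotient, Lemma~\ref{lem:quotient} shows that every affine automorphism of $M'$ descends to $M$, where it must fix $z$. So the Veech group of $M'$ has infinite index in that of $M$. Thus $M$ is a Veech surface and $M'$ is not.
\end{Example}

\subsection{Questions}

A 2-A extension of an IES may split the neighbourhood of a point in a way unrelated to the order of the interval. Its covers need not come from surfaces, and our method does not apply to them.

\begin{Question}[isogenies through arbitrary systems]\label{q:wild}
If two uniquely ergodic IES are isogenous through arbitrary Cantor systems, are they isogenous through IES?
\end{Question}

\begin{Question}[several ergodic measures]
What must be added to condition $(2)$ of Theorem~\ref{thm:isogeny} to make it sufficient without unique ergodicity?
\end{Question}

\section{Eventual flow equivalence}

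The flattening theorem lets flow equivalences between powers descend to the base. The remaining step is arithmetic. In genus one, \cite{SS} uses a theorem of Schinzel at this point. We use the following theorem of Chevalley \cite[Th\'eor\`eme 1]{Che}.

\begin{Theorem}[Chevalley]\label{thm:chevalley}
Let $K$ be a number field, $E\subset K^*$ a finitely generated subgroup, and $m,b\ge1$ integers. There is an integer $a\ge1$ coprime to $b$ such that every element of $E$ congruent to $1$ modulo $a$ lies in $E^m$.
\end{Theorem}

\begin{Lemma}[local to global]\label{lem:local}
Let $\Phi$ be an automorphism of a lattice $G$, and let $u,u'\in G$. Suppose that a linear form $\tau\colon G\to\R$ satisfies $\tau\Phi=\lambda\tau$ with $0<\lambda\ne1$, and $\tau(u)\tau(u')\ne0$. Fix $b\ge1$, and a sequence $n_i$ such that every integer coprime to $b$ divides $n_i$ for all large $i$. If
\[
\Phi^{e_i}u'\in\Z u+n_iG
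\]
for some integers $e_i$, then $\Phi^eu'\in\Q u$ for some $e\in\Z$.
\end{Lemma}

\begin{proof}
The number $\lambda$ is an algebraic unit. Let $K$ be a Galois number field containing it. The eigenspace of linear forms is defined over $K$, so we may assume that $\tau$ takes values in the integers of $K$. Since $\lambda$ has norm $\pm1$, there is $\sigma\in\Gal(K/\Q)$ with $|\sigma\lambda|\ne\lambda$. Put
\[
\alpha=\frac{\lambda}{\sigma\lambda},\qquad\beta=\frac{\tau(u')\,\sigma\tau(u)}{\sigma\tau(u')\,\tau(u)},\qquad E=\langle\alpha,\beta\rangle .
\]
Then $\alpha$ has infinite order.

Write $\Phi^{e_i}u'\equiv k_iu\pmod{n_i}$. Apply $\tau$ and $\sigma\tau$, and eliminate $k_i$. This gives $\alpha^{e_i}\beta\equiv1$ modulo every divisor of $n_i$ which is coprime to the norm of $\tau(u)\tau(u')$. By Theorem~\ref{thm:chevalley}, for each $m$ we have $\alpha^{e_i}\beta\in E^m$ for all large $i$.

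The image of $\beta$ in the finitely generated group $E/\langle\alpha\rangle$ is thus an $m$-th power for every $m$, so it is trivial. Write $\beta=\alpha^{-e}$. Then $E=\langle\alpha\rangle$, and for each $m$ we have $e_i\equiv e\pmod m$ for all large $i$.

For a prime $\ell\nmid b$, take for $m$ the order of $\Phi$ modulo $\ell$. We obtain $\Phi^eu'\wedge u\equiv0\pmod\ell$. As this holds for infinitely many primes, $\Phi^eu'\wedge u=0$.
\end{proof}

\begin{Theorem}[eventual flow equivalence implies conjugacy]\label{thm:eventual}
Two IES are eventually flow equivalent if and only if they are topologically conjugate.
\end{Theorem}

\begin{proof}
Conjugate systems are eventually flow equivalent. Conversely, let $(X,T)$ and $(X',T')$ be eventually flow equivalent, with models $(M,\Sigma)$ and $(M',\Sigma')$. Write $u_X=cu$ and $u_{X'}=c'u'$, where $u,u'$ are primitive and $c,c'\ge1$. By Lemma~\ref{lem:powers}, $T^n$ has $\gcd(c,n)$ minimal components. Taking for $n$ a large multiple of $cc'$ shows that $c=c'$.

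\emph{Step 1: descending to the base.} Let $k$ be the number of incoming separatrices of $(M,\Sigma)$, and put $b=c\cdot k!$. Let $n$ be large and coprime to $b$. The systems $T^n$ and $T'^n$ are modelled on the connected cyclic covers defined by $u$ and $u'$ modulo $n$. By Proposition~\ref{prop:geometric}, we can identify these covers with a single marked foliated surface $N$.

Apply Theorem~\ref{thm:flat} to $M\leftarrow N\to M'$. The two deck groups $D,D'$, both of order $n$, then lie in the group $\mathcal A$ of translation automorphisms of the marked surface $N$. This group acts freely on the $kn$ incoming separatrices of $N$, so $[\mathcal A:D]\le k$.

The orbits of $D'$ on $\mathcal A/D$ have sizes which divide $n$ and are at most $k$. Since $n$ is coprime to $k!$, they are points. Hence $D'=D$. We obtain a homeomorphism $\psi_n\colon(M,\Sigma)\to(M',\Sigma')$ which respects the oriented foliations and the two covers. In particular, with $G=H^1(M\setminus\Sigma;\Z)$,
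\begin{equation}\label{eq:congruence}
\psi_n^*u'\in\Z u+nG .
\end{equation}

\emph{Step 2: from congruences to equality.} Use one of the maps $\psi_n$ to identify $(M',\Sigma')$ with $(M,\Sigma)$. Then all $\psi_n$ belong to the group $\mathcal S$ of mapping classes of $(M,\Sigma)$ which preserve the oriented foliation, where we allow reversal of the orientation of $M$. The group $\mathcal S$ permutes the finitely many ergodic rays, so a subgroup of finite index fixes a projective arational measured foliation. By \cite{MP}, either $\mathcal S$ is finite, or it has a subgroup of finite index generated by a pseudo-Anosov class $\varphi$ which multiplies the transverse measure by a factor different from $1$. Put $\Phi=\varphi^*$ in the second case, and $\Phi=\mathrm{id}$ in the first.

Choose integers $n_1\mid n_2\mid\cdots$ coprime to $b$, such that every integer coprime to $b$ divides one of them. After passing to a subsequence, we have $\psi_{n_i}^*=\Phi^{e_i}\psi^*$ for a fixed $\psi\in\mathcal S$.

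If $\Phi=\mathrm{id}$, then \eqref{eq:congruence} gives $\psi^*u'\in\Q u$. Otherwise, apply Lemma~\ref{lem:local} with $\tau$ the pairing against the transverse measure, which is positive on $u$ and on $\psi^*u'$. In both cases, some $\chi\in\mathcal S$ satisfies $\chi^*u'\in\Q u$. The two classes are primitive and positive on invariant measures, so $\chi^*u'=u$. Hence $\chi^*u_{X'}=u_X$.

Through $\chi$, the systems $X$ and $X'$ are cross-sections of the same flow, with the same class. They are therefore towers over a common return system, with cohomologous height functions. Such towers are conjugate: one moves each point along its orbit by the transfer function.
\end{proof}

\begin{thebibliography}{CSW11}

\bibitem[Arn81]{Arn} P.~Arnoux, \emph{\'Echanges d'intervalles et flots sur les surfaces}, in Th\'eorie ergodique, Monogr. Enseign. Math. 29 (1981), 5--38.

\bibitem[BC97]{BC} M.~Boshernitzan and C.~Carroll, \emph{An extension of Lagrange's theorem to interval exchange transformations over quadratic fields}, J. Anal. Math. 72 (1997), 21--44.

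\bibitem[CSW11]{CSW} D.~Calegari, H.~Sun and S.~Wang, \emph{On fibered commensurability}, Pacific J. Math. 250 (2011), 287--317.

\bibitem[Che51]{Che} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.

\bibitem[Dur98]{Dur} F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem[Fok91]{Fok} R.~Fokkink, \emph{The structure of trajectories}, Ph.D. thesis, TU Delft, 1991.

\bibitem[GPS01]{GPS} T.~Giordano, I.~Putnam and C.~Skau, \emph{$K$-theory and asymptotic index for certain almost one-to-one factors}, Math. Scand. 89 (2001), 297--319.

\bibitem[GHS03]{GHS} E.~Gutkin, P.~Hubert and T.~Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003), 847--866.

\bibitem[Mas17]{Masai} H.~Masai, \emph{On commensurability of quadratic differentials}, arXiv:1705.03199.

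\bibitem[Mas82]{Mas82} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982), 169--200.

\bibitem[MP89]{MP} J.~McCarthy and A.~Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. 64 (1989), 133--166.

\bibitem[MW14]{MW} Y.~Minsky and B.~Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 245--284.

\bibitem[M\"ol06]{Mol} M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006), 633--649.

\bibitem[PS75]{PS} W.~Parry and D.~Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology 14 (1975), 297--299.

\bibitem[Put89]{Put} I.~Putnam, \emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. 136 (1989), 329--353.

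\bibitem[SS25]{SS} S.~Schmieding and C.-L.~Simon, \emph{Isogenies of minimal Cantor systems: from Sturmian to Denjoy and interval exchanges}, arXiv:2503.02168.

\bibitem[Van68]{Van} J.~Vandergraft, \emph{Spectral properties of matrices which have invariant cones}, SIAM J. Appl. Math. 16 (1968), 1208--1222.

\bibitem[Vee69]{Vee69} W.~Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod $2$}, Trans. Amer. Math. Soc. 140 (1969), 1--33.

\bibitem[Vee82]{Vee82} W.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982), 201--242.

\bibitem[Vee89]{Vee89} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem[Yoc10]{Yoc} J.-C.~Yoccoz, \emph{Interval exchange maps and translation surfaces}, Clay Math. Proc. 10 (2010), 1--69.

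\end{thebibliography}

\end{document}
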